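\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dexp}{\delta_{\mathrm{exp}}}
\newcommand{\dcon}{\delta_{\mathrm{con}}}

\title{Phase Boundaries for Codes of Proper Colorings of an Expander Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many proper $q$-colorings, pairwise at Hamming distance at least $\delta n$, can a regular graph on $n$ vertices have if its normalized second eigenvalue is at most $\lambda$? Zhu showed that the number can be exponential for every $\delta<1-1/q$ when $\lambda=0.9999$. We lower this to any $\lambda>1/\sqrt{q-1}$, and to $\lambda=(1+o(1))/\sqrt{q\log q}$ for large $q$, going beyond a conjecture of Zhu. No value below $1/(q-1)$ is possible: for $1/(q-1)^2<\lambda<1/(q-1)$ and $\delta$ near $1-1/q$, the growth is unbounded but subexponential. The exact threshold remains open.

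We also find the order of both phase boundaries as $\lambda\to0$. They are linear in $\lambda$ for odd $q$ and quadratic for even $q$. For odd $q$ we obtain the exact slope of the boundary of the constant regime. Finally, we show that the exponential regime is unchanged if distances are measured up to permuting the colors.
\end{abstract}

\maketitle

\section{Introduction}
An error-correcting code is a set of strings in $[q]^n$ that are pairwise far apart. Zhu \cite{Z} added the requirement that each string be a proper coloring of a given graph, and asked how the size of such a \emph{graphical code} depends on the expansion of the graph. The question grew out of work of Bafna, Hsieh and Kothari \cite{BHK}, who used the scarcity of far-apart colorings to find large independent sets in one-sided expanders. Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV} later improved those algorithms by showing that good one-sided expanders have few significant negative eigenvalues.

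Zhu found one region of parameters in which graphical codes can be exponentially large, and another in which their size is bounded. In this paper we enlarge both regions, show that a third kind of growth occurs between them, and locate their boundaries for very good expanders.

\subsection{Setup}
We use the notation of \cite{Z}. Fix $q\ge3$. A \emph{coloring} always means a proper $q$-coloring, and logarithms are natural. Besides the Hamming distance $d_H$, we use the \emph{coloring distance} $d_c(X,Y)=\min_{\sigma\in S_q}d_H(X,\sigma(Y))$. A set of colorings of an $n$-vertex graph is \emph{$\delta$-distinct} if its pairwise Hamming distances are at least $\delta n$. It is \emph{strongly $\delta$-distinct} if the same holds for $d_c$.

Let $\delta\in[0,1-1/q]$ and $\lambda\in(0,1]$. Consider the simple $d$-regular graphs with at most $n$ vertices whose normalized second eigenvalue $\lambda_2$ is at most $\lambda$. Let $f_{\delta,\lambda,d}(n)$ be the largest size of a $\delta$-distinct set of colorings of such a graph. Define $g_{\delta,\lambda,d}(n)$ in the same way with strongly $\delta$-distinct sets, so that $g\le f$. The \emph{exponential regime} and the \emph{constant regime} for $f$ are
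\begin{align*}
R_{f,exp}&=\Big\{(\delta,\lambda):\ \sup_d\limsup_{n\to\infty}\tfrac1n\log f_{\delta,\lambda,d}(n)>0\Big\},\\
R_{f,con}&=\Big\{(\delta,\lambda):\ \sup_d\limsup_{n\to\infty}f_{\delta,\lambda,d}(n)<\infty\Big\},
\end{align*}
and likewise for $g$. Since $f$ and $g$ decrease in $\delta$ and increase in $\lambda$, we describe the regimes by their boundaries
\[
\dexp(\lambda)=\sup\{\delta:(\delta,\lambda)\in R_{f,exp}\}\ \le\ \dcon(\lambda)=\sup\{\delta:(\delta,\lambda)\notin R_{f,con}\}.
\]
Using $g$ gives the same two functions, by Theorem~\ref{thm:dist} below. Finally, put
\[
\lambda_q^*=\inf\Big\{\lambda:\dexp(\lambda)=1-\frac1q\Big\},
\qquad
\delta_0=1-\frac12\Big(\frac1{\lfloor q/2\rfloor}+\frac1{\lceil q/2\rceil}\Big).
\]

\subsection{Main Results}
The first main theorem of \cite{Z} gives $\lambda_q^*\le1-10^{-4}$. Zhu conjectured that, for large $q$, graphs of degree $d=\Theta(q)$ with $\lambda_2=\Theta(1/\sqrt d)$ carry exponentially large codes for all $\delta<1-1/q$, so that $\lambda_q^*=O(1/\sqrt q)$. We prove this and show that the true order is smaller.

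\begin{theorem}\label{thm:exp}
For every $q\ge3$,
\[
\frac1{q-1}\le\lambda_q^*\le\frac1{\sqrt{q-1}},
\qquad\text{and as $q\to\infty$,}\qquad
\lambda_q^*\le\frac{1+o(1)}{\sqrt{q\log q}}.
\]
Moreover, for $q\ge4$ and $\delta<1-1/q$, every sufficiently large $(q-1)$-regular bipartite Ramanujan graph has a strongly $\delta$-distinct set of colorings of exponential size.
\end{theorem}

For comparison, a random $d$-regular graph stops being $q$-colorable at $d=(2+o(1))q\log q$ \cite{CEH}, where its second eigenvalue is $(\sqrt2+o(1))/\sqrt{q\log q}$.

The lower bound on $\lambda_q^*$ comes from our next result. Zhu proved that $(1-1/q,\lambda)$ is in the constant regime exactly when $\lambda<1/(q-1)^2$, and asked whether any point lies in neither regime. We extend the constant regime along an explicit curve through this boundary point, and we answer the question.

\begin{theorem}\label{thm:inter}
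Let $1-2/q<\delta\le1-1/q$ and put $\theta=\delta-(1-2/q)$.
\begin{enumerate}
\item If $\lambda<\theta/(q-1-\delta)$, then $(\delta,\lambda)\in R_{f,con}$.
\item If $\lambda<\theta/\delta$, then $f_{\delta,\lambda,d}(n)\le\exp(O(n^\gamma))$, uniformly in $d$, for every
\[
\gamma>\frac{\log(\delta/\theta)}{\log(1/\lambda)}.
\]
In particular this holds for some $\gamma<1$.
\item If $\lambda>1/(q-1)^2$, then $g_{\delta,\lambda,d}(n)=\Omega(\log n)$ for some $d$.
\end{enumerate}
\end{theorem}

At $\delta=1-1/q$, the thresholds in (1) and (2) are $1/(q-1)^2$ and $1/(q-1)$. So for $\delta$ slightly below $1-1/q$ the picture is as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c}
range of $\lambda$ & growth of $f$ and $g$\\ \hline
$\lambda<1/(q-1)^2$ & bounded\\
$1/(q-1)^2<\lambda<1/(q-1)$ & between $\Omega(\log n)$ and $\exp(O(n^\gamma))$, with $\gamma<1$\\
$\lambda>1/\sqrt{q-1}$ & exponential
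\end{tabular}
\end{center}

We turn to small $\lambda$. Zhu showed that $\dexp(\lambda)>\delta_0$ for all $\lambda$, and that $\dcon(\lambda)\to\delta_0$ as $\lambda\to0$. The proof that $\dcon(\lambda)\le\delta_0+\epsilon$ there takes $\lambda$ doubly exponentially small in $1/\epsilon$. We determine the rate of convergence, which depends on the parity of $q$.

\begin{theorem}\label{thm:corner}
Fix $q$ and let $\lambda\to0$.
\begin{enumerate}
\item If $q$ is even, then
\[
\delta_0+\frac{\lambda^2}{2q}\le\dexp(\lambda)\le\dcon(\lambda)\le\delta_0+O_q(\lambda^2).
\]
\item If $q$ is odd, then
\[
\delta_0+\frac{\lambda}{q^2-1}\le\dexp(\lambda)\le\dcon(\lambda)=\delta_0+\Big(\frac{q-1}{4(q+1)}+o(1)\Big)\lambda.
\]
\end{enumerate}
In particular, for $q=3$ both boundaries equal $\frac14+\frac\lambda8+o(\lambda)$.
\end{theorem}

Zhu also asked whether the two distances give the same regimes. They do for the exponential regime, and the two constant regimes can differ only on their common boundary.

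\begin{theorem}\label{thm:dist}
The following hold.
\begin{enumerate}
\item $R_{f,exp}=R_{g,exp}$.
\item If $(\delta,\lambda)\notin R_{f,con}$, then $(\delta',\lambda)\notin R_{g,con}$ for all $\delta'<\delta$.
\end{enumerate}
\end{theorem}

We have not determined $\lambda_q^*$. In Section~\ref{sec:future} we show that raising our lower bound for $q=4$ would rule out certain high-dimensional expanders of optimal size.

\subsection{Outline}
Section~\ref{sec:prelim} collects notation and reduces our constructions to irregular multigraphs. Section~\ref{sec:exp} constructs exponential codes. Section~\ref{sec:inter} treats intermediate growth and completes the proof of Theorem~\ref{thm:exp}. Section~\ref{sec:con} treats the constant regime and completes the proofs of Theorems~\ref{thm:inter} and~\ref{thm:corner}. Section~\ref{sec:dist} proves Theorem~\ref{thm:dist}, and Section~\ref{sec:future} discusses what remains open.

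\section{Preliminaries}\label{sec:prelim}
Multigraphs have no loops and no isolated vertices. We give the vertices the probability measure $\mu$ proportional to degree, and write $\mu(h)$ for the mean of a function $h$ and $\ip h{h'}=\mu(hh')$. Eigenvalues are those of the random walk operator $A$. If $\E_{uv}$ denotes the average over directed edges, then $\ip h{Ah'}=\E_{uv}h(u)h'(v)$. If $\lambda_2\le\lambda$ and $\lambda\ge0$, then
\begin{equation}\label{eq:exp}
\ip h{Ah}\le\lambda\|h\|^2+\mu(h)^2\qquad\text{for all }h.
\end{equation}

We extend $A$ coordinatewise to $\mathbb R^q$-valued functions and put $\ip xy=\sum_i\ip{x_i}{y_i}$. For vectors in $\mathbb R^q$ itself we write $a\cdot b$ and $|a|$. We identify a coloring $X$ with the tuple $x=(x_1,\dots,x_q)$ of indicators of its color classes. Then $\|x\|=1$ and $\ip x{Ax}=0$, and $\ip xy$ is the measure of the set where $X$ and $Y$ agree. Permutations of the colors act as isometries.

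The \emph{profile} of a random coloring is $p=\E x$. For independent samples $x,y$ and any $\sigma\in S_q$,
\begin{equation}\label{eq:agree}
\E\ip x{\sigma y}=\ip p{\sigma p}\le\|p\|^2,
\end{equation}
with equality for the identity. Hence the uniform distribution on a $\delta$-distinct set of size $M$ has $1-\|p\|^2\ge(1-1/M)\delta$. Since the entries of $p(u)+p(v)$ sum to $2$, every profile satisfies
\begin{equation}\label{eq:lower}
\ip p{Ap}+\|p\|^2=\tfrac12\E_{uv}|p(u)+p(v)|^2\ge2/q.
\end{equation}

We use two known sources of expanders.

\begin{lemma}[\cite{MSS}]\label{lem:mss}
For all $D,k\ge3$ there are arbitrarily large simple $(D,k)$-biregular bipartite graphs with $\lambda_2\le(\sqrt{D-1}+\sqrt{k-1})/\sqrt{Dk}$.
\end{lemma}

\begin{lemma}[\cite{BDH}]\label{lem:bdh}
For each $r\ge3$ and all sufficiently large $L$, there is a simple $r$-regular bipartite graph with parts of size $L$ and $\lambda_2\le2/\sqrt r$.
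\end{lemma}

Let $J_N$ be the $N\times N$ matrix with all entries $1/N$. For each $\epsilon>0$ there is an integer $t$ such that, for every $N\ge1$, some symmetric stochastic matrix $B_N$ with entries in $\frac1t\mathbb Z$ satisfies
\begin{equation}\label{eq:B}
\|B_N-J_N\|\le\epsilon .
\end{equation}
Indeed, for large $N$ take $B_N=PP^{\mathsf T}$, where $P$ is a normalized biadjacency matrix from Lemma~\ref{lem:bdh}. For the finitely many other $N$ take $B_N=J_N$.

The next lemma removes the need for regularity. Its first step is the zig-zag product of Reingold, Vadhan and Wigderson \cite{RVW}.

\begin{lemma}\label{lem:reg}
For each $\epsilon>0$ there are $d$ and $L$ with the following property. Let $H$ be a multigraph with $\lambda_2(H)\le\lambda$, where $\lambda\ge0$. Then there is a simple $d$-regular graph $G$ with $\lambda_2(G)\le\lambda+2\epsilon$, and a homomorphism $G\to H$ under which each vertex $v$ has exactly $L\deg v$ preimages.
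\end{lemma}

Thus $G$ has $2L|E(H)|$ vertices, and colorings of $H$ pull back to colorings of $G$ with all the inner products $\ip x{\sigma y}$ unchanged.

\begin{proof}
Let $\Omega$ be the set of directed edges of $H$, divided into blocks according to their tails. Let $P$ be the permutation matrix that reverses each edge. Let $B$ and $J$ be block diagonal, with blocks $B_{\deg v}$ and $J_{\deg v}$. The matrix $JPJ$ acts as $A$ on functions that are constant on blocks, and vanishes on their orthogonal complement. By \eqref{eq:B}, the matrix $M=BPB$ therefore has second eigenvalue at most $\lambda+2\epsilon$. It is symmetric and stochastic, with entries in $t^{-2}\mathbb Z$, and $M(e,e')>0$ only if the tails of $e$ and $e'$ are adjacent.

Fix $r\ge\max\{3,4/\epsilon^2\}$, and take $L$ large enough for Lemma~\ref{lem:bdh} to apply to the degrees $r,2r,\dots,t^2r$. Let $G$ have vertex set $\Omega\times[L]$. For each pair $\{e,e'\}$ with $M(e,e')=j/t^2>0$, join $\{e\}\times[L]$ to $\{e'\}\times[L]$ by a $jr$-regular graph from that lemma. Then $G$ is simple and $t^2r$-regular, and taking tails is the required homomorphism. The walk operator of $G$ acts as $M$ on functions that are constant on each $\{e\}\times[L]$. On their orthogonal complement its norm is at most $\epsilon$.
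\end{proof}

As in \cite{Z}, we obtain codes by sampling. Consider a sequence of multigraphs of bounded degree whose sizes tend to infinity. Call a random coloring of them \emph{local} if it is a function of independent random variables, one per vertex, and each color depends only on the variables within a bounded distance.

\begin{lemma}\label{lem:local}
Suppose that such a sequence has $\lambda_2\le\lambda_1$, where $\lambda_1\ge0$, and has a local random coloring with $1-\|p\|^2\ge\delta_1$. Then $(\delta,\lambda)\in R_{g,exp}$ whenever $\delta<\delta_1$ and $\lambda>\lambda_1$. If the multigraphs are simple and regular, they themselves carry exponentially large strongly $\delta$-distinct sets.
\end{lemma}
\begin{proof}
We may assume $\delta>0$. Let $N$ be the number of vertices, and let $x,y$ be independent samples. The quantity $\ip x{\sigma y}$ is a function of $2N$ independent variables, each of which can change it by $O(1/N)$. By \eqref{eq:agree} and McDiarmid's bounded differences inequality \cite{McD}, it exceeds $1-\delta$ with probability at most $e^{-cN}$, for some $c>0$. By a union bound, for large $N$ there are $\lfloor e^{cN/3}\rfloor$ colorings with $\ip x{\sigma y}\le1-\delta$ for all pairs and all $\sigma$. Now apply Lemma~\ref{lem:reg}, which produces a graph on $O(N)$ vertices.
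\end{proof}

\section{The exponential regime}\label{sec:exp}
We prove the upper bounds in Theorem~\ref{thm:exp}, and then the lower bounds on $\dexp$ in Theorem~\ref{thm:corner}.

\subsection{Construction for Theorem~\ref{thm:exp}}
Let $H$ be a simple bipartite graph with parts $U$ and $W$. Suppose that the vertices of $W$ have degree $D$ and those of $U$ have degree $k$. We color $U$ first and then $W$. The point of taking $k\gg D$ is that the difficulty of coloring is governed by $D$, while $\lambda_2$ can be close to $1/\sqrt D$ rather than $2/\sqrt D$. Call a random coloring \emph{balanced} if the color of every vertex is uniform on $[q]$, so that $\|p\|^2=1/q$.

\begin{lemma}\label{lem:greedy}
If $D\le q-1$, then $H$ has a balanced local random coloring.
\end{lemma}
\begin{proof}
Color $U$ uniformly and independently. Give each $w\in W$ a uniformly random color among those absent from its neighborhood. This rule is invariant under $S_q$.
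\end{proof}

By the coupon collector's bound, a color usually remains available until $D$ is about $q\log q$. We reserve one color to repair the exceptions.

\begin{lemma}\label{lem:coupon}
Let $q$ be sufficiently large, $D=\lfloor(q-2)\log(q/\log^2q)\rfloor$ and $k=q^2$. Then $H$ has a balanced local random coloring.
\end{lemma}
\begin{proof}
Give the vertices of $U$ independent uniform \emph{tentative} colors in $[q-1]$. Call $w\in W$ \emph{full} if all $q-1$ tentative colors occur on its neighbors. A given color is absent with probability
\[
\Big(1-\frac1{q-1}\Big)^D\ge e^{-D/(q-2)}\ge\frac{\log^2q}{q}.
\]
When balls are thrown independently into bins, the probability that all bins are occupied is at most the product of the individual probabilities \cite{DR}. So $w$ is full with probability at most $\beta=e^{-\frac12\log^2q}$. Call $u\in U$ \emph{marked} if it has a full neighbor. This has probability $\eta_u\le k\beta\le1/q$.

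Give every marked vertex the color $q$. Independently give each unmarked $u\in U$ the color $q$ with probability $(1/q-\eta_u)/(1-\eta_u)$, which lies in $[0,1/q]$. All other vertices of $U$ keep their tentative colors. Each $u\in U$ now has color $q$ with probability exactly $1/q$.

Every $w\in W$ has an available color in $[q-1]$. Indeed, if $w$ is full, then all its neighbors have color $q$. Otherwise some tentative color was absent from its neighborhood, and it is still absent. The color $q$ is available at $w$ with probability
\[
a_w\ge(1-Dk\beta)\Big(1-\frac1q\Big)^D\ge\frac12\cdot\frac{\log^2q}{q}\ge\frac1q.
\]
When $q$ is available, give it to $w$ with probability $1/(qa_w)$. In all remaining cases, give $w$ a uniformly random available color in $[q-1]$.

The result is a proper local coloring. Every vertex has color $q$ with probability $1/q$, and the rule is invariant under permutations of $[q-1]$. So it is balanced.
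\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exp}]
The graphs of Lemma~\ref{lem:mss} have $\lambda_2\le D^{-1/2}+k^{-1/2}$. For $q\ge4$, take $D=q-1$ with $k$ arbitrarily large. Lemmas~\ref{lem:greedy} and~\ref{lem:local} give $\lambda_q^*\le1/\sqrt{q-1}$. Taking $k=D=q-1$ instead gives the statement about Ramanujan graphs.

For $q=3$, let $H$ be obtained by subdividing every edge of a $k$-regular Ramanujan graph $F$. Then $D=2$, and the two-step walk on $U=V(F)$ is $(I+A_F)/2$. Hence $\lambda_2(H)^2\le1/2+k^{-1/2}$, and the same lemmas apply.

Finally, the parameters of Lemma~\ref{lem:coupon} satisfy $D^{-1/2}+k^{-1/2}=(1+o(1))/\sqrt{q\log q}$.
\end{proof}

\subsection{Constructions for Theorem~\ref{thm:corner}}\label{sec:cornercon}
The distance $\delta_0$ is attained by a bipartite graph whose two sides use complementary sets of colors. We perturb this example, differently for the two parities. Below, edges are given rational weights, which become multiplicities after clearing denominators.

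\begin{lemma}\label{lem:even}
If $q$ is even, then $\dexp(\lambda)\ge\delta_0+\lambda^2/(2q)$.
\end{lemma}
\begin{proof}
Fix a rational $s\in(0,\lambda^2)$. Let $U,W,Z$ be copies of $[N]$. Join $U$ to $W$ with weights $(1-s)B_N$, and join $Z$ to $W$ by a perfect matching of weight $s$. The two-step walk on $W$ is $(1-s)B_N^2+sI$. So $\lambda_2\le\sqrt{s+\epsilon^2}<\lambda$, if $\epsilon$ in \eqref{eq:B} is small.

Fix a set $C$ of $q/2\ge2$ colors. Color $U$ uniformly from $[q]\setminus C$ and $Z$ uniformly from $[q]$, all independently. Color each $w\in W$ uniformly from $C$, avoiding the color of its neighbor in $Z$. By symmetry the color of $w$ is uniform on $C$. Since $\mu(Z)=s/2$,
\[
\|p\|^2=\Big(1-\frac s2\Big)\frac2q+\frac s2\cdot\frac1q=1-\delta_0-\frac s{2q}.
\]
Apply Lemma~\ref{lem:local} and let $s\to\lambda^2$.
\end{proof}

Now let $q=2k+1$, and fix a set $C$ of $k+1$ colors. We gain by enlarging the side that uses $C$, which requires edges inside that side. Take a regular graph $F$ on a set $W$. Join $W$ to a set $U$ by a biregular bipartite multigraph with $\lambda_2\le\epsilon$. Choose the weights so that $F$ carries a fraction $s\in(0,1)$ of the degree of each $w\in W$. Call the result $H$.

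Functions that are constant on $U$ and on $W$ give the eigenvalues $1$ and $s-1$. Bounding the contributions of the two kinds of edges separately on the orthogonal complement, we get
\begin{equation}\label{eq:oddeig}
\lambda_2(H)\le s\max\{\lambda_2(F),0\}+\epsilon.
\end{equation}
Also $\mu(W)=1/(2-s)\ge1/2+s/4$. So if a profile is uniform on $C$ throughout $W$, and uniform on $[q]\setminus C$ throughout $U$, then
\begin{equation}\label{eq:odddist}
1-\|p\|^2=\delta_0+\frac{\mu(W)-1/2}{k(k+1)}\ge\delta_0+\frac s{q^2-1}.
\end{equation}

\begin{lemma}\label{lem:odd}
If $q$ is odd, then $\dexp(\lambda)\ge\delta_0+\lambda/(q^2-1)$.
\end{lemma}
\begin{proof}
Let $U$ and $W$ be copies of $[N]$, with $N$ even, joined according to $B_N$. Let $F$ be a perfect matching and let $s<\lambda$ be rational. Color $U$ uniformly from $[q]\setminus C$, and give each edge of $F$ a uniformly random ordered pair of distinct colors in $C$. Make all these choices independently. Now apply \eqref{eq:oddeig} with $\epsilon$ small, \eqref{eq:odddist} and Lemma~\ref{lem:local}, and let $s\to\lambda$.
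\end{proof}

\section{The intermediate regime}\label{sec:inter}
We prove parts (2) and (3) of Theorem~\ref{thm:inter}. An exponentially large code turns out to require linearly many very negative eigenvalues, and a one-sided expander cannot supply them. We count these eigenvalues with odd traces, as Hopkins, Schramm and Trevisan \cite{HST} do. We then cover their eigenspace by a net, as in subspace enumeration \cite{ABS}.

\begin{proof}[Proof of Theorem~\ref{thm:inter} (2)]
Fix $\tau$ with $\lambda<\tau<\theta/\delta$, and put $\gamma=\log(1/\tau)/\log(1/\lambda)$. As $\tau$ can be arbitrarily close to $\theta/\delta$, it suffices to prove the bound for this $\gamma$.

Let $G$ be a regular graph on $n$ vertices with $\lambda_2\le\lambda$. Let $\Pi$ be the projection onto the eigenvectors with eigenvalue less than $-\tau$, and let $r$ be its rank. For odd $j$,
\[
0\le\operatorname{tr}A^j\le1+n\lambda^j-r\tau^j.
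\]
Taking the least positive odd $j$ with $\lambda^j\le1/n$ gives $r\le2\tau^{-2}n^\gamma$.

Since $(1-\tau)\delta>\delta-\theta=1-2/q$, we can fix $\epsilon\in(0,1)$ with
\begin{equation}\label{eq:eps}
(1-\tau)(1-\epsilon)\delta>1-2/q+\epsilon^2.
\end{equation}
For a coloring $x$, the vector $\Pi x$ lies in the unit ball of a space of dimension $qr$. Cover this ball with at most $(3/\epsilon)^{qr}$ balls of radius $\epsilon$. It is enough to show that fewer than $1/\epsilon$ members of a $\delta$-distinct set can project into any one of them.

Suppose otherwise. Let $x$ be uniform on these members, with profile $p$, and put $y=x-p$. Then $\E\|\Pi y\|^2\le\epsilon^2$, and
\[
\delta':=\E\|y\|^2=1-\|p\|^2\ge(1-\epsilon)\delta.
\]
Since $\ip y{Ay}\ge-\tau\|y\|^2-\|\Pi y\|^2$, inequality \eqref{eq:lower} gives
\[
0=\E\ip x{Ax}=\ip p{Ap}+\E\ip y{Ay}\ge\Big(\frac2q-1+\delta'\Big)-\tau\delta'-\epsilon^2.
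\]
This contradicts \eqref{eq:eps}.
\end{proof}

If $\lambda<1/(q-1)$, then $\lambda<\theta/\delta$ for $\delta$ close to $1-1/q$. Hence $\lambda_q^*\ge1/(q-1)$, and Theorem~\ref{thm:exp} is proved.

For the lower bound we use the tensor powers from \cite{Z}. The new point is that Lemma~\ref{lem:reg} keeps the degree fixed.

\begin{proof}[Proof of Theorem~\ref{thm:inter} (3)]
In the graph $K_q^{\otimes r}$ on $[q]^r$, two strings are adjacent if they differ in every coordinate. Its eigenvalues are powers of $-1/(q-1)$, so $\lambda_2=1/(q-1)^2$ for $r\ge2$. The $r$ coordinate maps are colorings, and they form a strongly $(1-1/q)$-distinct set. Lemma~\ref{lem:reg} transfers them to a $d$-regular graph with $\lambda_2\le\lambda$ and at most $Lq^{2r}$ vertices, where $d$ and $L$ do not depend on $r$.
\end{proof}

\section{The constant regime}\label{sec:con}
We show that a large code yields a profile obeying two inequalities. The rest of the section then works with the profile alone.

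\subsection{Two inequalities for the profile}
The first step is the standard fact that conditioning on a few coordinates removes most pairwise correlations \cite{BRS,RT}.

\begin{lemma}\label{lem:pin}
For each $\zeta>0$ there is $K=K(q,\zeta)$ with the following property. Every $\delta$-distinct set $\mathcal C\subset[q]^n$ of size at least $K$ has a subset whose uniform distribution satisfies $\|p\|^2\le1-\delta+\zeta$ and
\[
\frac1{n^2}\sum_{u,w}\sum_{i,j}\big|\Pr[X(u)=i,X(w)=j]-p_i(u)p_j(w)\big|\le\zeta.
\]
\end{lemma}
\begin{proof}
Let $X$ be uniform on $\mathcal C$, and let $T=\lceil4\log q/\zeta^2\rceil$. For any coordinates $u,w_1,\dots,w_T$, the chain rule for mutual information gives
\[
\sum_{t=1}^TI\big(X(u);X(w_t)\mid X(w_1),\dots,X(w_{t-1})\big)\le\log q.
\]
Average over all choices of these coordinates. We find a set $S$ of fewer than $T$ coordinates for which $I(X(u);X(w)\mid X|_S)$ has mean at most $(\log q)/T$ over $u,w$.

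Divide $\mathcal C$ into classes according to $X|_S$. The classes in which the mean mutual information exceeds $2(\log q)/T$ contain at most half of $\mathcal C$. If $K>2q^T/\zeta$, the classes of size less than $1/\zeta$ contain less than half. Take a class of neither kind. Its size gives the first conclusion, and Pinsker's and Jensen's inequalities give the second.
\end{proof}

Inequality \eqref{eq:two} below comes from multiplying two fluctuations. Products of this kind also underlie the relation between negative and positive eigenvalues in \cite{BHSV}.

\begin{lemma}\label{lem:profile}
For each $\eta\in(0,1]$ there is $K=K(q,\eta)$ with the following property. Suppose that a regular graph with $\lambda_2\le\lambda<1$ has a $\delta$-distinct set of at least $K$ colorings. Then it has a profile $p$ with $\|p\|^2\le1-\delta+\eta$ such that, for every color $i$,
\begin{align}
-\ip{hp_i}{A(hp_i)}&\le\lambda\,\mu(h^2p_i)+\eta&&\text{for all }h:V\to[-1,1],\label{eq:one}\\
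\ip{hp_i}{A(hp_i)}&\le\lambda\,\|h(1-p_i)\|^2+\eta&&\text{for all }h:V\to[0,1].\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pin} with $\zeta=\eta^3/32$. Put $y=x_i-p_i$ and $c(u,w)=\E\,y(u)y(w)$. Then $c(v,v)=p_i(v)(1-p_i(v))$, and $c(u,v)=-p_i(u)p_i(v)$ whenever $uv$ is an edge. The means of $|c|$ and of $c^2$ over all pairs of vertices are at most $\zeta$. Applying \eqref{eq:exp} to $hy$ and taking expectations gives \eqref{eq:one}.

For \eqref{eq:two}, let $y'$ be an independent copy of $y$, and put $h'=h/\max\{p_i,\eta/4\}$. Applying \eqref{eq:exp} to $h'yy'$ and taking expectations gives
\[
\ip{h'p_i^2}{A(h'p_i^2)}\le\lambda\|h'p_i(1-p_i)\|^2+16\zeta/\eta^2\le\lambda\|h(1-p_i)\|^2+\eta/2.
\]
Since $0\le hp_i-h'p_i^2\le\eta/4$, replacing $h'p_i^2$ by $hp_i$ raises the left side by at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter} (1)]
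Suppose $(\delta,\lambda)\notin R_{f,con}$, so that Lemma~\ref{lem:profile} applies for every $\eta$. Sum \eqref{eq:two} over the colors with $h=1$, and use \eqref{eq:lower}:
\[
2/q-\|p\|^2\le\ip p{Ap}\le\lambda(q-2+\|p\|^2)+q\eta.
\]
Substituting $\|p\|^2\le1-\delta+\eta$ and letting $\eta\to0$ gives $\theta\le\lambda(q-1-\delta)$.
\end{proof}

For the rest of the section, let $\lambda<1$ and $(\delta,\lambda)\notin R_{f,con}$. Let $p$ be given by Lemma~\ref{lem:profile} with $\eta=\lambda^3$. Then
\begin{equation}\label{eq:basic}
\delta\le1-\|p\|^2+\lambda^3,\qquad\ip{p_i}{Ap_i}\le2\lambda.
\end{equation}
The second bound shows that, on average, a vertex uses a color that is common among its neighbors with probability $O(\lambda)$. The key step is to improve this to $O(\lambda^2)$.

\begin{lemma}\label{lem:leak}
Let $0<\kappa\le1$ and $T=\{v:Ap_i(v)\ge\kappa\}$. Then $\mu(p_i\one_T)\le16\lambda^2/\kappa^3$.
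\end{lemma}
\begin{proof}
Put $m=\mu(p_i\one_T)$ and $t=4\lambda/\kappa^2$. We must show that $m\le4\lambda t/\kappa$. We have $\kappa m\le\ip{p_i\one_T}{Ap_i}\le2\lambda$, which settles the case $t>1$. It also gives, by \eqref{eq:exp},
\[
\ip{p_i\one_T}{A(p_i\one_T)}\le\lambda m+m^2\le3\lambda m/\kappa.
\]
If $t\le1$, apply \eqref{eq:one} to $h=\one_T-t$. Expanding, and using $h^2\le\one_T+t^2$, we obtain
\begin{align*}
2t\kappa m&\le\ip{p_i\one_T}{A(p_i\one_T)}+t^2\ip{p_i}{Ap_i}+\lambda(m+t^2)+\lambda^3\\
&\le4\lambda m/\kappa+4\lambda t^2=t\kappa m+4\lambda t^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corner} (1)}
By Lemma~\ref{lem:even}, only the upper bound remains.

\begin{proof}
Let $q$ be even and $\kappa=q^{-4}$. Call a color $i$ \emph{rare} at $v$ if $Ap_i(v)<\kappa$. Let $\ell(v)$ be the number of rare colors, so that $\ell(v)\le q-1$. Let $m(v)$ be the mass that $p(v)$ puts on the other colors. Lemma~\ref{lem:leak} gives $\mu(m)\le16q^{13}\lambda^2$. Put
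\[
\phi=|p|^2-2/q+2m.
\]
We claim that $\mu(\phi)\ge0$.

If $\ell(v)=0$, then $\phi(v)>0$. Otherwise $|p(v)|^2\ge(1-m(v))^2/\ell(v)$, so $\phi(v)\ge1/\ell(v)-2/q$. Thus a vertex with $\phi(v)<0$ has $\ell=\ell(v)\ge q/2+1$. Its neighbors must then concentrate on few colors. Indeed, by convexity,
\[
A(|p|^2)(v)\ge|Ap(v)|^2\ge\frac{(1-q\kappa)^2}{q-\ell}\ge\frac1{q-\ell}-\frac2{q^3}.
\]
At such a vertex, therefore,
\[
\phi(v)+A\phi(v)\ge\frac1\ell+\frac1{q-\ell}-\frac4q-\frac2{q^3}\ge\frac{4q}{q^2-4}-\frac4q-\frac2{q^3}>0.
\]
Writing $\phi^+$ and $\phi^-$ for the positive and negative parts of $\phi$, we get
\[
\mu(\phi^-)\le\mu(\one_{\{\phi<0\}}A\phi)\le\mu(A\phi^+)=\mu(\phi^+).
\]
This proves the claim. As $\delta_0=1-2/q$, it follows from \eqref{eq:basic} that $\delta\le\delta_0+32q^{13}\lambda^2+\lambda^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corner} (2)}
Let $q=2k+1$. We first identify the best pairs of distributions for a single edge, by a shifting argument in the style of Motzkin and Straus \cite{MS}.

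\begin{lemma}\label{lem:pair}
For probability vectors $a,b\in\mathbb R^q$,
\[
\Phi(a,b):=|a|^2+|b|^2+5\,a\cdot b-2(1-\delta_0)\ge0.
\]
Equality holds exactly when $a$ and $b$ are uniform on complementary sets of sizes $k$ and $k+1$, in either order.
\end{lemma}
\begin{proof}
Let $(a,b)$ minimize $\Phi$, and suppose that $a_i,b_i>0$ for some $i$. If $a=e_i$, then moving the mass $b_i$ to another coordinate lowers $\Phi$ by at least $3b_i$. The case $b=e_i$ is symmetric. Otherwise choose $j,j'\ne i$ with $a_j,b_{j'}>0$. The pair $(a+t(e_i-e_j),\,b+t(e_{j'}-e_i))$ is feasible for small $|t|$. Along it, $\Phi$ is a quadratic in $t$ with leading coefficient at most $4-5<0$. Each case contradicts minimality.

So the supports are disjoint. If their sizes are $s$ and $s'$, then
\[
|a|^2+|b|^2\ge\frac1s+\frac1{s'}\ge\frac1k+\frac1{k+1}=2(1-\delta_0),
\]
with equality as stated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner} (2)]
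Lemma~\ref{lem:odd} gives the bound on $\dexp$. It remains to show that the slope of $\dcon$ is $k/(4(k+1))$, which equals $(q-1)/(4(q+1))$.

\emph{Lower bound.} In the construction of Section~\ref{sec:cornercon}, take $W=C^r$ with $F=K_{k+1}^{\otimes r}$, so that $\lambda_2(F)=1/k^2$. Take $U=([q]\setminus C)^r$, joined completely to $W$. For rational $s<\min\{1,k^2\lambda\}$, inequality \eqref{eq:oddeig} gives $\lambda_2(H)<\lambda$. The $r$ coordinate maps are colorings. On each of $U$ and $W$ they are uniform and pairwise independent. So any two satisfy $\ip x{\sigma y}\le1-\delta_0-s/(q^2-1)$ for all $\sigma$, by \eqref{eq:odddist}. Since $r$ is arbitrary, Lemma~\ref{lem:reg} shows that for small $\lambda$,
\[
\dcon(\lambda)\ge\delta_0+\frac{k^2\lambda}{q^2-1}=\delta_0+\frac{k\lambda}{4(k+1)}.
\]

\emph{Upper bound.} We may assume $\delta\ge\delta_0$. All $o(\cdot)$ terms refer to $\lambda\to0$ and depend only on $q$ and $\lambda$. We first show that $p$ is close to the bipartite example. By \eqref{eq:basic},
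\[
\E_{uv}\Phi(p(u),p(v))\le2\lambda^3+10q\lambda=o(1).
\]
By Lemma~\ref{lem:pair} and compactness, there is $\epsilon=o(1)$ such that on all but an $\epsilon$ fraction of edges, $(p(u),p(v))$ is within $\epsilon$ of an equality case in every coordinate.

For a set $C$ of $k+1$ colors, let $W_C$ and $U_C$ be the sets of vertices at which $p$ is within $\epsilon$ of the uniform distribution on $C$ and on $[q]\setminus C$, respectively. For small $\lambda$ all these sets are disjoint. All but an $\epsilon$ fraction of edges join $W_C$ to $U_C$ for some $C$. So by \eqref{eq:exp}, each set $S=W_C\cup U_C$ satisfies
\[
\mu(S)-\epsilon\le\ip{\one_S}{A\one_S}\le\lambda+\mu(S)^2.
\]
Its measure is therefore $o(1)$ or $1-o(1)$. There are boundedly many such sets and together they have measure $1-o(1)$, so one of them has measure $1-o(1)$. Fix the corresponding $C$. All but $o(1)$ of the edges join $W_C$ to $U_C$, so both sets have measure $1/2+o(1)$.

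Let $W$ consist of the vertices of $W_C$ with at least half of their neighbors in $U_C$, and define $U\subset U_C$ symmetrically. The set $Z$ of all other vertices has $\mu(Z)=o(1)$. Let $m(v)$ be the mass of $p(v)$ outside $C$ if $v\in W$, the mass inside $C$ if $v\in U$, and $0$ if $v\in Z$. Each color $i$ counted in $m(v)$ has
\[
Ap_i(v)\ge\frac12\Big(\frac1{k+1}-\epsilon\Big)\ge\frac1{2q}.
\]
Hence $\mu(m)=O(\lambda^2)$, by Lemma~\ref{lem:leak}.

Put $\phi=|p|^2-(1-\delta_0)+2m$ and $\rho=1/(2k(k+1))$. By Cauchy--Schwarz, $\phi\ge-\rho$ on $W$ and $\phi\ge\rho$ on $U$. On edges that meet $Z$ we use instead the bound $\phi(u)+\phi(v)\ge-5\,p(u)\cdot p(v)$ from Lemma~\ref{lem:pair}. Averaging over edges gives
\begin{equation}\label{eq:split}
2\mu(\phi)\ge-2\rho\ip{\one_W}{A\one_W}-5\,\E_{uv}\big[p(u)\cdot p(v)\,\one_{\{u\in Z\text{ or }v\in Z\}}\big].
\end{equation}
We bound both terms with \eqref{eq:two}. Taking $h=\one_W$ and $i\in C$ gives
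\[
\Big(\frac1{k+1}-\epsilon\Big)^2\ip{\one_W}{A\one_W}\le\lambda\mu(W)\Big(\frac k{k+1}+\epsilon\Big)^2+\lambda^3,
\]
so $\ip{\one_W}{A\one_W}\le(k^2/2+o(1))\lambda$. Next take $h=\max\{\one_Z,t\}$, where $t=\sqrt{\mu(Z)+\lambda}=o(1)$. Then $h(u)h(v)\ge t$ on edges that meet $Z$, so for every $i$,
\[
t\,\E_{uv}\big[p_i(u)p_i(v)\one_{\{u\in Z\text{ or }v\in Z\}}\big]\le\lambda(\mu(Z)+t^2)+\lambda^3\le2\lambda t^2.
\]
The last term of \eqref{eq:split} is therefore $o(\lambda)$. By \eqref{eq:basic}, we conclude that
\[
\delta-\delta_0\le-\mu(\phi)+2\mu(m)+\lambda^3\le\Big(\frac{\rho k^2}2+o(1)\Big)\lambda=\Big(\frac k{4(k+1)}+o(1)\Big)\lambda.\qedhere
\]
\end{proof}

\section{The two distances}\label{sec:dist}
Theorem~\ref{thm:dist} is a statement about codes alone, and the graph plays no role in its proof. Here $\mu$ is uniform on $[n]$, and $p_{\mathcal D}$ is the profile of the uniform distribution on $\mathcal D\subset[q]^n$. We begin with a form of Plotkin's shortening argument.

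\begin{lemma}\label{lem:plotkin}
Fix $0<\alpha<1/2$, and let $n$ be sufficiently large. Every $\delta$-distinct set $\mathcal D\subset[q]^n$ with $|\mathcal D|\ge q^{2\alpha n}$ satisfies $1-\|p_{\mathcal D}\|^2\ge(1+\alpha)\delta$.
\end{lemma}
\begin{proof}
Write $p=p_{\mathcal D}$. Let $S$ consist of the $\lceil\alpha n\rceil$ coordinates at which $1-|p(v)|^2$ is largest. Choose $X$ uniformly from $\mathcal D$, and then $Y$ uniformly among the words of $\mathcal D$ that agree with $X$ on $S$. Then $\Pr[X=Y]\le q^{|S|}/|\mathcal D|=o(1)$. For $v\notin S$, convexity gives $\Pr[X(v)=Y(v)]\ge|p(v)|^2$. Hence
\[
(1-o(1))\delta\le\E\,d_H(X,Y)/n\le(1-\alpha)(1-\|p\|^2).
\]
The lemma follows because $1/(1-\alpha)>1+\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(1) For $\delta=0$ we have $f=g$, so let $\delta>0$. Fix $0<\alpha<1/3$. It suffices to show that, for large $n$, every $\delta$-distinct set $\mathcal C\subset[q]^n$ of size at least $q^{3\alpha n}$ has an exponentially large strongly $\delta$-distinct subset.

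Choose a nonempty $\mathcal D\subset\mathcal C$ that maximizes $\log_q|\mathcal D|+\alpha n\|p_{\mathcal D}\|^2$. Then $|\mathcal D|\ge q^{2\alpha n}$. Write $p=p_{\mathcal D}$ and $\epsilon=\alpha\delta/2$. Lemma~\ref{lem:plotkin} gives $\|p\|^2+2\epsilon\le1-\delta$. Let
\[
\mathcal D_1=\{x\in\mathcal D:\ip xp\ge\|p\|^2-\epsilon^2/4\}.
\]
Since $\ip xp$ lies in $[0,1]$ and has mean $\|p\|^2$, we have $|\mathcal D_1|\ge\epsilon^2|\mathcal D|/4$.

For $\|z\|\le1$, let $\mathcal E_z=\{x\in\mathcal D_1:\ip z{x-p}>\epsilon\}$. If this set is nonempty, its profile $p'$ satisfies $\|p'-p\|\ge\epsilon$ and $\ip{p'-p}p\ge-\epsilon^2/4$. Thus $\|p'\|^2\ge\|p\|^2+\epsilon^2/2$, and the maximality of $\mathcal D$ forces
\[
|\mathcal E_z|\le q^{-\alpha\epsilon^2n/2}|\mathcal D|.
\]
Remove the sets $\mathcal E_{\sigma p}$, for $\sigma\in S_q$, from $\mathcal D_1$. For large $n$ this leaves a set $\mathcal D_2$ of size at least $\epsilon^2|\mathcal D|/8$. If $x,y\in\mathcal D_2$ and $y\notin\mathcal E_{\sigma x}$, then
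\[
\ip{\sigma x}y\le\ip x{\sigma^{-1}p}+\epsilon\le\ip p{\sigma^{-1}p}+2\epsilon\le1-\delta.
\]
So each $x\in\mathcal D_2$ is at coloring distance less than $\delta n$ from at most $q!\,q^{-\alpha\epsilon^2n/2}|\mathcal D|$ words of $\mathcal D_2$. A greedy choice gives a strongly $\delta$-distinct subset of size at least $\epsilon^2q^{\alpha\epsilon^2n/2}/(8\,q!)$.

(2) Let $0<\delta'<\delta$, and fix $M$. For each $\zeta>0$, some regular graph with $\lambda_2\le\lambda$ has a $\delta$-distinct set to which Lemma~\ref{lem:pin} applies. Let $x,y$ be independent samples from the resulting subset. By \eqref{eq:agree}, $\ip x{\sigma y}$ has mean at most $1-\delta+\zeta$. The covariance of the events of agreement at $u$ and at $w$ is at most twice the inner sum in Lemma~\ref{lem:pin}. So $\ip x{\sigma y}$ has variance at most $2\zeta$. For small $\zeta$, Chebyshev's inequality and a union bound show that $M$ independent samples are strongly $\delta'$-distinct with positive probability.
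\end{proof}

\section{Conclusion and future directions}\label{sec:future}
The main problem left open is the gap in Theorem~\ref{thm:exp}.

\begin{question}
Is $\lambda_q^*=1/(q-1)$, or is $\lambda_q^*$ of order $1/\sqrt{q\log q}$, or neither?
\end{question}

For $q=4$, this question is tied to high-dimensional expansion. Call a family of $R$ triples of points an \emph{$\epsilon$-system} if two triples share at most one point, each point lies in the same number $\rho$ of triples, and the graph joining points in a common triple has all nontrivial normalized eigenvalues in $[-\epsilon,\epsilon]$. Its \emph{dimension} is that of the space of $\mathbb F_2$-valued functions on the points that sum to zero on every triple. Such systems describe Cayley high-dimensional expanders over $\mathbb F_2^m$; see \cite{Mao}.

\begin{proposition}\label{prop:hdx}
Let $q=4$. An $\epsilon$-system of dimension $m$ yields a regular graph of degree $O_\epsilon(1)$, with $O_\epsilon(\rho R)$ vertices and $\lambda_2\le1/3+2\epsilon$, that has a $(3/4-2\epsilon)$-distinct set of $2^m$ colorings.
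\end{proposition}
\begin{proof}
Let $P$ be the walk operator on the points. The vertices of $H$ are the tuples $(a,b,c,s,s')$, where $(a,b,c)$ is an ordering of a triple and $s,s'\in\mathbb F_2$. Such a vertex has three \emph{ports}, namely $(1,a,s)$, $(2,b,s')$ and $(3,c,s+s')$. Join two vertices once for each pair of their ports that differ only in the last entry. Then $H$ is $12\rho$-regular and has $24R$ vertices.

We have $A=Q^*\Sigma Q$, where $Q$ averages a function over the vertices with a given port, and $\Sigma$ flips the last entry of a port. Moreover,
\[
QQ^*=\tfrac13I+\tfrac23\,A_{K_3}\otimes P\otimes J_2.
\]
On the orthogonal complement of the constants, this operator has norm at most $1/3+\epsilon$. So $\lambda_2(H)\le1/3+\epsilon$.

A function $z$ summing to zero on every triple gives the coloring $(z_a+s,z_b+s')\in\mathbb F_2^2$. It is proper, because adjacent vertices differ in the first coordinate, the second coordinate, or their sum. If $S$ is the support of the difference of two distinct such functions, then each triple meets $S$ in $0$ or $2$ points. Hence $\ip{\one_S}{P\one_S}=\mu(S)/2$, and \eqref{eq:exp} gives $\mu(S)\ge1/2-\epsilon$. The two colorings differ on a $3\mu(S)/2$ fraction of $H$. Now apply Lemma~\ref{lem:reg} with $\epsilon/2$.
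\end{proof}

For every fixed $\epsilon>0$, Mao \cite[Lemma~2.3]{Mao} constructed $\epsilon$-systems of arbitrarily large dimension $m$ with $\rho R=m^{O_\epsilon(1)}$. So for $q=4$, $\delta<3/4$ and $\lambda>1/3$, there are $d$ and $c>0$ such that $f_{\delta,\lambda,d}(n)\ge\exp(n^c)$ for infinitely many $n$. If one could achieve $R=O_\epsilon(m)$ for every $\epsilon$, then $\rho\le3R/m$ would be bounded, and it would follow that $\lambda_4^*=1/3$. We know of neither a construction of such systems nor a proof that they cannot exist.

The bounds in the intermediate regime are also far apart.

\begin{question}
How fast does $f_{\delta,\lambda,d}(n)$ grow when $1/(q-1)^2<\lambda<1/(q-1)$ and $\delta$ is close to $1-1/q$?
\end{question}

Finally, Theorem~\ref{thm:corner} leaves open the leading constants for even $q$, and the slope of $\dexp$ for odd $q\ge5$.

\end{document}
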